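\documentclass{amsart}

\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\let\f\varphi
\let\L\Lambda
\let\Om\Omega

\def\lra{\longrightarrow}
\def\dra{\dashrightarrow}
\def\tensor{\otimes}

\def\A{\mathcal A}
\def\B{\mathcal B}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\NN{\mathcal N}
\def\O{\mathcal O}
\def\TT{\mathcal T}
\def\XX{\mathcal X}
\def\Aff{\mathbb A}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\W{\mathbb W}

\def\D{{\scriptscriptstyle \operatorname{D}}}
\def\st{{\scriptstyle \operatorname{s}}}
\def\H{\operatorname{H}}
\def\h{\operatorname{h}}
\def\M{\operatorname{M}_{{\mathbb P}^2}}
\def\N{\operatorname{N}}
\def\Mat{\operatorname{Mat}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Aut{\operatorname{Aut}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
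\def\Ker{\operatorname{Ker}}
\def\Coker{\operatorname{Coker}}
\def\GL{\operatorname{GL}}
\def\PGL{\operatorname{PGL}}
\def\rank{\operatorname{rank}}

\newcommand{\noi}{\noindent}

\begin{document}

\title[The birational classification of the strata of stable plane sheaves]
{The birational classification of the strata of stable plane sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The moduli space of stable one-dimensional sheaves on the complex projective plane
is stratified by the graded Betti numbers.
We find the birational type of every stratum, in every multiplicity:
it is that of a space of tuples of $\delta \times \delta$-matrices modulo conjugation,
where $\delta$ is the greatest common divisor of the Betti numbers.
In particular, all strata and all components of all Brill--Noether loci are rational
when the multiplicity and the Euler characteristic are coprime.
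The proof extends Schofield's theorem on quiver moduli to the quotient of any bimodule
by the group of units of a finite dimensional algebra, and it applies to sheaves of any rank.
\end{abstract}

\maketitle


\section{Introduction and summary of results}

We write $\M(r,\chi)$ for the moduli space of semi-stable sheaves on $\P^2(\C)$
of dimension $1$, multiplicity $r$ and Euler characteristic $\chi$.
By the work of Le Potier \cite{lepotier} it is irreducible of dimension $r^2+1$,
and it is rational when $\chi \equiv \pm 1, \pm 2 \mod r$.
For $r = 4, 5, 6$ its points were classified by means of locally free resolutions in
\cite{drezet-maican}, \cite{mult_five} and \cite{mult_six}.
The main result of Maican's paper \cite{mult_six} is a decomposition of $\M(6,\chi)$ into strata
that are quotients of sets of morphisms by groups which, as a rule, are not reductive.
Most of these strata are then described, one at a time, in terms of Kronecker moduli spaces,
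Hilbert schemes and projective bundles.
Here we give a single description that covers all strata in all multiplicities.
Unlike most of the descriptions in op.cit., it is birational rather than biregular.

The closest earlier results concern open strata.
Beauville noted at 3.4 and 3.7 \cite{beauville} that $\M(r,0)$ and $\M(2r,r)$ are birational to
spaces of tuples of $r \times r$-matrices modulo conjugation.
Schofield obtained models of this kind for moduli of quiver representations \cite{schofield-quivers}
and for moduli of plane vector bundles whose general member has natural cohomology \cite{schofield-plane}.
As for special strata, Larson and Vemulapalli \cite{larson-vemulapalli} presented the space of line bundles
with given Hilbert function on smooth plane curves as a quotient of an open subset of an affine space,
which shows that it is unirational.

Section 2 contains general facts about equivariant bundles and the statement of Schofield's theorem.
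In section 3 we classify quotients of bimodules up to birational equivalence,
and in section 4 we apply this to plane sheaves. The rest of this section states the results.

\subsection{Notations and conventions}

Varieties are irreducible and defined over $\C$, and groups are connected linear algebraic groups.
Algebras are unital $\C$-algebras. They and their bimodules are finite dimensional.
\begin{align*}
\M(r,\chi)^\st = & \text{ the open subset of $\M(r,\chi)$ given by stable sheaves;} \\
X/G = & \text{ a variety with function field $\C(X)^G$;} \\
[X/G] = & \text{ the quotient stack;} \\
\Mat_n = & \text{ the algebra of $n \times n$-matrices, with $\GL_n$ acting by conjugation;} \\
\N(q,n,n) = & \text{ the Kronecker moduli space of $n \times n$-matrices with entries in $\C^q$;} \\
Z_n = & \ \Mat_n^2/\GL_n; \\
Z_n' = & \ \{ (u,v) \in \Mat_n^2, \ \text{$u$ has $n$ distinct eigenvalues}, \ v \in [u, \Mat_n] \}/\GL_n.
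\end{align*}
Normalising one of the $q$ coefficient matrices to the identity shows that $\N(q,n,n)$ is birational to
$\Mat_n^{q-1}/\GL_n$. For $q \ge 3$ it has dimension $(q-2)n^2+1$ and, by \ref{2.1.1} below,
it is birational to the product of $Z_n$ with an affine space.

\subsection{The strata of $\M(r,\chi)$}

Let $\F$ be a stable sheaf on $\P^2$ whose support has positive dimension.
The minimal free resolution of the module $\bigoplus_k \H^0(\F(k))$ gives an exact sequence
\[
0 \lra \A = \bigoplus_k a_k \O(-k) \stackrel{\f}{\lra} \B = \bigoplus_k b_k \O(-k) \lra \F \lra 0.
\]
The integers $a_k$, $b_k$ are the \emph{Betti numbers} of $\F$.
The \emph{stratum} $X(\A,\B)$ is the set of stable sheaves with these Betti numbers,
with its reduced structure.
Let $\W \subset \Hom(\A,\B)$ be the subspace of matrices having no non-zero constant entry.
The stack of stable sheaves is a $\C^*$-gerbe over the moduli space.
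Its Brauer class $\beta$ is the obstruction to the existence of a universal sheaf.
There is a similar class on the stable locus of a Kronecker moduli space.

\begin{theorem}
\label{1.2.1}
Let $X = X(\A,\B)$ be a non-empty stratum of $\M(r,\chi)^\st$, where $r \ge 1$ and $\chi$ are arbitrary.
Let $\delta$ be the greatest common divisor of its Betti numbers and define the integer $q$ by
\[
(q-2)\delta^2 = \dim \W + \dim \Hom(\B,\A) - \dim \End(\A) - \dim \End(\B).
\]
\begin{enumerate}
\item[(i)] $X$ is birational to $\N(q,\delta,\delta)$, by a map that preserves the Brauer classes.
\item[(ii)] The class $\beta$ has order $\delta$ on $X$ and on every non-empty open subset of $X$.
In particular, $X$ carries a universal sheaf if and only if $\delta = 1$.
\end{enumerate}
Thus $\dim X$ and $\delta$ form a complete set of birational invariants of the pair $(X,\beta)$.
The same statements hold for strata of stable sheaves of positive rank.
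\end{theorem}

The non-empty strata of $\M(r,\chi)^\st$ are listed at \ref{4.1.2}.
The variety $Z_n$ is rational for $n \le 4$ by Procesi \cite{procesi} and Formanek
\cite{formanek3}, \cite{formanek4}, and for $n = 5$ by a recent preprint of Belmans \cite{belmans}.
It is stably rational when $n$ divides $420$ by \cite{bessenrodt-lebruyn}, \cite{katsylo}
and \cite{schofield-composite}. These results are needed only for statements about rationality
with $\delta > 1$.

\begin{corollary} \hfill
\label{1.2.2}
\begin{enumerate}
\item[(i)] Every stratum with $\delta \le 5$ is rational.
\item[(ii)] Every stratum of $\M(r,\chi)^\st$ for which $\delta$ divides $420$ is stably rational.
It is rational if $r$ exceeds a certain absolute constant.
\item[(iii)] Assume that $\gcd(r,\chi) \le 5$. Consider a locally closed subset of $\M(r,\chi)^\st$
defined by conditions on the numbers $\h^i(\F(k))$ and $\h^i(\F \tensor \Om^1(k))$,
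for instance a Brill--Noether locus. Then all its irreducible components are rational.
\end{enumerate}
\end{corollary}

One would like to know that every stratum is rational, and we do not prove this.
The open stratum of $\M(n,0)$ is birational to $Z_n$. Hence, by \ref{1.2.1}, that statement
is equivalent to the rationality of $Z_n$ for all $n$, which is the classical problem
on the centre of the generic division algebra. The present paper adds no new case of that problem.

\subsection{Quotients of bimodules}

Theorem \ref{1.2.1} is deduced from the following result, in which no reductivity or stability is assumed.

\begin{theorem}
\label{1.3.1}
Let $\L$ be an algebra and let $\W$ be a $\L$-bimodule.
Let the group $G$ of units of $\L$ act on $\W$ by $g \cdot w = g w g^{-1}$.
\begin{enumerate}
\item[(i)] $\W/G$ is birational to a product of an affine space and of varieties $Z_n$, $Z_n'$.
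\item[(ii)] Let $\delta$ be the greatest common divisor of the dimensions of the simple $\L$-modules.
Assume that, for general $w \in \W$, the algebra $\L_w = \{ a \in \L, \ aw = wa \}$ is local
and $\dim \L_w \equiv 1 \mod \delta^2$.
Then $\W/G$ is birational to $\N(q,\delta,\delta)$ for some $q$.
\end{enumerate}
\end{theorem}

The hypothesis of (ii) holds whenever the general stabiliser consists of scalars.
Under this condition the theorem gives the birational type of the quotients of spaces of morphisms
constructed by Dr\'ezet and Trautmann \cite{drezet-trautmann}.
For semi-simple $\L$ part (ii) is Schofield's theorem \cite{schofield-quivers}.
We use his theorem for quivers with two vertices, as well as the weight arguments of op.cit.\ and
\cite{king-schofield}.
Our induction is a generic form of the reduction algorithm for matrix problems,
due to Kleiner, Roiter, Drozd and Belitski\u\i, cf.\ \cite{drozd} and \cite{sergeichuk}.
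At a loop that algorithm passes to Jordan forms, whereas we keep the loop and work with bundles
over the space of matrices.
Up to multiplication by affine spaces, statements such as (ii) follow from the no-name lemma,
as in \cite{lebruyn-schofield}. The difficulty is to avoid adding variables.

\subsection{The moduli spaces $\M(6,\chi)$}

Table 1 gives the outcome for the strata of \cite{mult_six}, with the names used there.
The number $\delta$ is read off from the minimal resolution of the general sheaf in the stratum.

\begin{table}[!hpt]{Table 1. Summary for $\M(6,\chi)$.}
\begin{center}
{\small
\begin{tabular}{|c|c|c|c|c|}
\hline \hline
$\chi$ & strata & dimensions & $\delta$ & birational type \\
\hline
$1$ & $X_0, \ldots, X_5$ & $37, 35, 33, 31, 31, 29$ & $1$ & rational \\
\hline
$2$ & $X_0$ & $37$ & $2$ & $\N(11,2,2)$, rational \\
$2$ & $X_1, \ldots, X_6$ & $34, 34, 32, 32, 30, 28$ & $1$ & rational \\
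\hline
$3$ & $X_0$ & $37$ & $3$ & $\N(6,3,3)$, rational \\
$3$ & $X_1, X_2, X_3, X_3^\D$ & $36, 33, 33, 33$ & $1$ & rational \\
$3$ & $X_4, \ldots, X_7$ & $32, 31, 29, 27$ & $1$ & rational \\
\hline
$0$ & $X_0$ & $37$ & $6$ & $\N(3,6,6)$ \\
$0$ & $X_2$ & $33$ & $2$ & $\N(10,2,2)$, rational \\
$0$ & $X_1, X_3, X_3^\D, X_4$ & $36, 30, 30, 29$ & $1$ & rational \\
\hline \hline
\end{tabular}
}
\end{center}
\end{table}


\section{Preliminaries}

\subsection{Equivariant bundles}

By a \emph{bundle} on a $G$-variety we mean a $G$-linearised vector bundle on some dense invariant open subset.
Sub-bundles and morphisms are understood to be equivariant.
We shrink the open subset whenever convenient, so kernels and images are again bundles.
By Rosenlicht's theorem, the general fibres of $X \dra X/G$ are orbits,
and this property characterises $X/G$ up to birational equivalence, cf.\ section 2 of \cite{popov-vinberg}.
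The first proposition is a standard form of the no-name lemma, cf.\ \cite{domokos}.

\begin{prop}
\label{2.1.1}
Let $P$ be a $G \times R$-variety and let $P \to S$ be a dominant, $G$-invariant and $R$-equivariant morphism
whose general fibres are $G$-orbits.
Pull-back is an equivalence between the bundles on $S$ and those bundles on $P$ on whose fibres
the general $G$-stabilisers act trivially.

In particular, if the general stabilisers act trivially on the fibres of a bundle on a $G$-variety $X$,
then this bundle has a frame of invariant rational sections, so its total space is equivariantly birational
to $X \times \Aff^t$, with trivial action on $\Aff^t$.
\end{prop}

\begin{proof}
After shrinking, $P$ is smooth and $P \to S$ is smooth and surjective, with $G$-orbits as fibres.
The map $G \times P \to P \times_S P$, $(g,p) \mapsto (gp,p)$, is then smooth and surjective.
If the stabilisers act trivially on $\NN$, then the isomorphism $g \colon \NN_p \to \NN_{gp}$
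depends only on $(gp,p)$, so it is a descent datum.
The bundle, its $R$-linearisation and all morphisms descend by faithful flatness.
For the last assertion take $R$ trivial, $P = X$, $S = X/G$, and trivialise the descended bundle
on an open subset.
\end{proof}

\begin{prop}
\label{2.1.2}
Let $G$ act linearly on a vector space $S$ and let $\NN$ be a bundle on $S$.
\begin{enumerate}
\item[(i)] Let $G$ be the group of units of an algebra $\L$ and let $\delta$ be the greatest common divisor
of the dimensions of the simple $\L$-modules.
If the scalars act trivially on $S$ and with weight $k$ on $\NN$, then $\delta$ divides $k \rank(\NN)$.
\item[(ii)] Let $G = \prod_l \GL_{n_l}$ and let $i \neq j$.
If the centres of $\GL_{n_i}$ and $\GL_{n_j}$ act trivially on $S$ and with weights $1$ and $-1$ on $\NN$,
then $n_i n_j$ divides $\rank(\NN)$.
\end{enumerate}
\end{prop}

\begin{proof}
The open set on which $\NN$ is defined is quasi-affine, so $\NN$ is generated by a finite dimensional
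$G$-stable space of sections. Let $Q$ be the $\C[S]$-module generated by these sections.
Since $S$ is smooth at the origin, we have
\[
\rank(\NN) = \sum_m (-1)^m \dim \Tor_m^{\C[S]}(Q, \C_0).
\]
The Koszul complex shows that the spaces on the right are $G$-modules having the same central weights as $\NN$.
It is therefore enough to prove the two statements for the dimension of such a module $U$.
In case (i) the character $\det(U)$ is a product of powers of the determinants of the simple $\L$-modules.
Restricting it to scalars we see that $\delta$ divides $k \dim U$.
In case (ii) we may take $U$ irreducible, hence a tensor product of modules over the factors of $G$,
and we apply the same argument to the $i$-th and to the $j$-th factor.
\end{proof}

\subsection{Reductions}

From now on $G$ is the group of units of an algebra, and we consider only $G$-varieties $X$
for which the stabiliser $\Aut(x)$ of a general point is the group of units of a subalgebra.
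This subalgebra is denoted $\End(x)$. It is both the linear span and the Lie algebra of $\Aut(x)$,
so the algebras $\End(x)$ form a bundle on $X$.
A \emph{bundle of bimodules} is a bundle $\NN$ with a structure of bimodule over this bundle of algebras,
such that $\Aut(x)$ acts on $\NN_x$ by conjugation.
It is \emph{simple} if it is non-zero and has no proper non-zero sub-bundle of bimodules.
The fibres of a simple bundle need not be simple.

Let $S$ be an $R$-variety of the same kind. A \emph{reduction} $f \colon [X/G] \dra [S/R]$
is a dominant morphism, defined on a dense open substack, such that
\begin{enumerate}
\item[(a)] $f$ is injective on isomorphism classes of $\C$-points;
\item[(b)] the map $\Aut(x) \to \Aut(f(x))$ is the restriction of a surjective homomorphism of algebras
$\End(x) \to \End(f(x))$ whose kernel $J_x$ is nilpotent.
\end{enumerate}
By (b), the map on stabilisers is surjective with kernel $1+J_x$, and it is the identity on scalars.
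Compositions and products of reductions are reductions.

\begin{prop}
\label{2.2.1}
Let $f \colon [X/G] \dra [S/R]$ be a reduction.
\begin{enumerate}
\item[(i)] The varieties $X/G$ and $S/R$ are birational.
\item[(ii)] Pull-back is an equivalence between the bundles on $S$ and those bundles on $X$
on whose fibres the groups $1+J_x$ act trivially.
\item[(iii)] Let $\NN$ be a simple bundle of bimodules on $X$ with $J\NN = \NN J = 0$.
Then $\NN$ is the pull-back of a simple bundle of bimodules $\overline{\NN}$ on $S$,
and the map of total spaces $[\NN/G] \dra [\overline{\NN}/R]$ is a reduction.
\end{enumerate}
\end{prop}

\begin{proof}
The morphism $f$ amounts to a $G$-equivariant principal $R$-bundle $P$ over an open subset of $X$,
together with a dominant, $G$-invariant and $R$-equivariant map $P \to S$.
Take two points of $P$ with the same image $s$.
By (a), after moving one of them by $G$, they lie over the same point $x$.
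They then differ by an element of $\Aut(s)$, which lifts to $\Aut(x)$ by (b).
Thus the non-empty fibres of $P \to S$ are $G$-orbits, and $\C(X)^G = \C(P)^{G \times R} = \C(S)^R$.
The $G$-stabiliser of a point of $P$ over $x$ is $1+J_x$, so (ii) follows from \ref{2.1.1}.

In (iii) the bundle and its two multiplication maps descend by (ii),
and a sub-bundle of bimodules of $\overline{\NN}$ pulls back to one of $\NN$.
The groups $\Aut(x)$ and $\Aut(f(x))$ have the same orbits in $\NN_x$, which gives (a).
For $\nu \in \NN_x$ the algebra $\End(x,\nu) = \{ a \in \End(x), \ a\nu = \nu a \}$
is the preimage of $\End(f(x),\nu)$, which gives (b).
\end{proof}

\subsection{Schofield's theorem}

The main theorem of \cite{schofield-quivers} says that every Schur root is reducible to matrix normal form.
Explicitly:

\begin{theorem}[Schofield]
\label{2.3.1}
Let $\alpha$ be a dimension vector for a quiver, possibly with loops, such that the general representation
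of dimension $\alpha$ has only scalar endomorphisms.
Let $n$ be the greatest common divisor of the entries of $\alpha$.
For some $p$ there is a dense invariant open subset of $\Mat_n^p$, on which $\PGL_n$ acts freely,
carrying a $\GL_n$-equivariant family of representations of dimension $\alpha$ with the following properties:
the scalars act with weight $1$, the general representation occurs in the family,
and two members are isomorphic if and only if they lie over the same orbit.
\end{theorem}

The family defines a morphism of $\C^*$-gerbes that is the identity on $\C^*$ and is birational on the bases.
Such a morphism is an isomorphism over dense open subsets.
Its inverse is a reduction from the stack of representations of dimension $\alpha$ to $[\Mat_n^p/\GL_n]$.


\section{Quotients of bimodules}

\subsection{Standard quotients}

Let $V$ be a vector space of dimension $n \ge 1$. We consider four types of $\GL(V)$-varieties,
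the last one only for $n \ge 2$.
\begin{center}
{\small
\begin{tabular}{|c|c|c|}
\hline
type & variety & $\End(s)$ for general $s$ \\
\hline
$0$ & a point & $\End(V)$ \\
$1$ & $\{ u \in \End(V) \}$ & $\C[u] \simeq \C^n$ \\
$2$ & $\{ (u,v) \in \End(V)^2 \}$ & $\C$ \\
$2'$ & $\{ (u,v), \ \text{$u$ has distinct eigenvalues}, \ v \in [u,\End(V)] \}$ & $\C$ \\
\hline
\end{tabular}
}
\end{center}
In an eigenbasis of $u$, the decomposition $\End(V) = \C[u] \oplus [u,\End(V)]$
is the decomposition into diagonal and off-diagonal matrices.
Projecting $v$ to the second summand exhibits an open subset of the variety of type $2$ as a bundle of rank $n$
over the variety of type $2'$. By \ref{2.1.1},
\[
\tag{$*$}
\text{type $2$ is equivariantly birational to the product of type $2'$ with $\Aff^n$.}
\]
A \emph{standard quotient} is a stack $[S/R]$ with
\[
S = \Aff^t \times S_1 \times \cdots \times S_m, \qquad R = \GL(V_1) \times \cdots \times \GL(V_m),
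\]
where each $S_i$ is a $\GL(V_i)$-variety of one of the four types and $R$ acts trivially on $\Aff^t$.
We put $n_i = \dim V_i$. For general $s \in S$ the algebra $\End(s) = A_1 \times \cdots \times A_m$
is semi-simple, the factor $A_i \subset \End(V_i)$ being given by the table.

\begin{prop}
\label{3.1.1}
Let $[S/R]$ be a standard quotient and let $\NN$ be a simple bundle of bimodules on $S$.
Then $[\NN/R]$ has a reduction to a standard quotient.
\end{prop}

\begin{proof}
The identity elements $\epsilon_i \in A_i$ are central and $R$-invariant,
so $\NN = \epsilon_i \NN \epsilon_j$ for some $i$, $j$.
The space $\Hom(V_j,V_i)$ is a faithful module over the semi-simple algebra $A_i \tensor A_j^{\operatorname{op}}$,
hence it contains every simple module.
The bundle of bimodule homomorphisms $\Hom(V_j,V_i) \to \NN_s$ is therefore non-zero.
The stabilisers act trivially on it, because they act by conjugation on the source and on the target.
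By \ref{2.1.1} it has a non-zero invariant section. As $\NN$ is simple, we get a surjection of bundles of bimodules
\[
\sigma \colon S \times \Hom(V_j,V_i) \lra \NN.
\]

\noi
\emph{Case 1: $i = j$.}
If $S_i$ has type $0$, then $\End(V_i)$ is a simple bimodule and $\sigma$ is an isomorphism.
Passing from $S$ to $\NN$ changes the type of $S_i$ from $0$ to $1$.
If $S_i$ has type $2$ or $2'$, then $A_i = \C$, so the stabilisers act trivially on $\NN$.
By \ref{2.1.1}, passing to $\NN$ only enlarges the factor $\Aff^t$.

Assume that $S_i$ has type $1$. The map $\nu \mapsto u\nu - \nu u$ is an endomorphism of the simple bundle $\NN$,
so it is zero or invertible. If it is zero, then the stabilisers act trivially, and again only $\Aff^t$ changes.
If it is invertible, then $\sigma$ annihilates $\C[u]$, so $\NN$ is a quotient of the bundle $[u,\End(V_i)]$.
The fibre of the latter is a direct sum of pairwise non-isomorphic bimodules of dimension $1$,
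indexed by the ordered pairs of distinct eigenvalues of $u$.
The kernel of the quotient map is the sum of some of these lines.
The covering of an open subset of $S$ given by the choice of such an ordered pair is irreducible,
so the kernel contains all the lines or none.
As $\NN \neq 0$, it contains none. Passing to $\NN$ changes the type of $S_i$ from $1$ to $2'$.

\medskip

\noi
In the remaining cases $i \neq j$. The centres of $\GL(V_i)$ and $\GL(V_j)$ act on $\NN$ with weights $1$ and $-1$.
Replacing each factor of type $2'$ by the factor of type $2$ lying over it, we can pull $\NN$ back to a vector space.
By \ref{2.1.2}(ii), $n_i n_j$ divides $\rank(\NN)$, so $\sigma$ is an isomorphism.
The other factors of $S$ now play no role, and it is enough to find a reduction to a standard quotient of
\[
\mathcal Q = [S_i \times S_j \times \Hom(V_j,V_i)/\GL(V_i) \times \GL(V_j)].
\]
We denote by $\psi \colon V_j \to V_i$ a general linear map.

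\medskip

\noi
\emph{Case 2: $S_i$ has type $0$ and $n_i \ge n_j$, or $S_j$ has type $0$ and $n_j \ge n_i$.}
In the first situation $\psi$ is injective.
We keep the point of $S_j$ and we replace $V_i$ by $\Coker(\psi)$, viewed as a factor of type $0$
and omitted if it is zero.
This defines a morphism from an open substack of $\mathcal Q$ to a standard quotient.
It is bijective on isomorphism classes, because $\GL(V_i)$ is transitive on injective maps.
The endomorphism algebra of a general point of $\mathcal Q$ consists of those endomorphisms of $V_i$
that preserve $\psi(V_j)$ and induce on it an element of $A_j$.
It maps onto $A_j \times \End(\Coker(\psi))$, and the kernel $\Hom(\Coker(\psi),V_j)$ has square zero.
We have thus obtained a reduction. The second situation is dual: we replace $V_j$ by $\Ker(\psi)$.

\medskip

\noi
\emph{Case 3: $i \neq j$ and we are not in Case 2.}
Forget the matrix $v$ in those of the factors $S_i$, $S_j$ that have type $2'$.
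What remains is a general representation of a quiver with two vertices, one arrow between them
and at most two loops at each. We claim that it has only scalar endomorphisms.

If there is a loop at each vertex, then an endomorphism is a pair of matrices that are diagonal
in eigenbases of these loops. In these bases all entries of $\psi$ are non-zero, so all diagonal entries are equal.
Assume that there is no loop at $i$. Since Case 2 is excluded, $n_i < n_j$ and there is a loop at $j$.
As $\psi$ is surjective, an endomorphism is determined by a diagonal matrix on $V_j$ that preserves $\Ker(\psi)$.
All Pl\"ucker coordinates of this subspace are non-zero, so all sums of $n_j - n_i$ diagonal entries are equal.
Since $0 < n_j - n_i < n_j$, the matrix is scalar.
If there is no loop at $j$, we argue in the same way with the image of $\psi$. This proves the claim.

The forgotten matrices form a bundle over the space of representations, on which the scalars act trivially.
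By \ref{2.1.1} they contribute an affine factor.
By \ref{2.3.1}, $\mathcal Q$ has a reduction to the product of $[\Mat_n^p/\GL_n]$ with an affine space,
where $n = \gcd(n_i,n_j)$. If $n = 1$, this is a standard quotient with one factor of type $0$.
If $n > 1$, then $p \ge 2$, because $\PGL_n$ acts generically freely on $\Mat_n^p$.
The first two matrices form a factor of type $2$ and, by \ref{2.1.1}, the others contribute an affine factor.
\end{proof}

\subsection{Classification of quotients}

Let $\L$, $G$ and $\W$ be as at \ref{1.3.1}. For $a \in \L$ and $w \in \W$ we write $[a,w] = aw - wa$.
We have the rule $[ab,w] = a[b,w] + [a,w]b$.

\begin{prop}
\label{3.2.1}
The stack $[\W/G]$ has a reduction to a standard quotient.
\end{prop}

\begin{proof}
By a \emph{linear fibration} we mean a $G$-variety $X$, subject to the convention of subsection 2.2,
together with a $G$-invariant bundle of affine subspaces $\E \subset X \times \W$, such that
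\begin{enumerate}
\item[(1)] the projection $\E \to \W$ is birational;
\item[(2)] the linear subspace $\TT_x \subset \W$ parallel to $\E_x$ is an $\End(x)$-sub-bimodule.
\end{enumerate}
For $g \in \Aut(x)$ and $w \in \E_x$ we have $[g,w] = (gwg^{-1} - w)g \in \TT_x$. Hence
\[
[a,w] \in \TT_x \qquad \text{for all $a \in \End(x)$ and $w \in \E_x$}.
\]
Consider those linear fibrations for which $[X/G]$ has a reduction $f$ to a standard quotient.
There is at least one: take for $X$ a point and $\E = \W$.
The quotient of $\L$ by its radical is a product of matrix algebras, which gives a reduction
with all factors of type $0$.
If $\TT = 0$, then $X$ is equivariantly birational to $\W$ and we are done.
Assuming that $\TT \neq 0$, we shall construct another such fibration for which $\TT$ has smaller rank.

Choose a proper sub-bundle of bimodules $\TT' \subset \TT$ of maximal rank.
The quotient $\NN = \TT/\TT'$ is simple.
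Let $X' = \E/\TT'$, which is an affine bundle over $X$ with translation bundle $\NN$.
A point $x' \in X'$ over $x$ is a coset $w + \TT_x' \subset \E_x$, and we take this coset as $\E'_{x'}$.
An element $g \in \Aut(x)$ fixes $x'$ if and only if $[g,w]g^{-1} \in \TT_x'$, that is, $[g,w] \in \TT_x'$.
Thus $\Aut(x')$ is the group of units of the subalgebra
\[
\End(x') = \{ a \in \End(x), \ [a,w] \in \TT_x' \},
\]
and $(X',\E')$ is a linear fibration with $\rank(\TT') < \rank(\TT)$.
It remains to find a reduction of $[X'/G]$ to a standard quotient.

Let $J_x$ be the kernel of $\End(x) \to \End(f(x))$. It is a nilpotent ideal, so $J\NN$ and $\NN J$
are proper sub-bundles of bimodules of $\NN$. Therefore $J\NN = \NN J = 0$.
It follows that the map
\[
\tau_x \colon J_x \lra \NN_x, \qquad \tau_x(a) = [a,w] \mod \TT_x',
\]
does not depend on $w \in \E_x$. Thus $\tau$ is a morphism of bundles.
For $a \in J_x$ and $b \in \End(x)$, the elements $[b,w]a$ and $a[b,w]$ lie in $\TT_x'$.
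Hence $\tau_x(ba) = b\tau_x(a)$ and $\tau_x(ab) = \tau_x(a)b$.
The image of $\tau$ is thus a sub-bundle of bimodules, so $\tau$ is surjective or zero.
Moreover, the relation
\[
(1+a)w(1+a)^{-1} - w = [a,w](1+a)^{-1}
\]
shows that $1+a$ acts on the fibre $X_x'$ as the translation by $\tau_x(a)$.

Assume that $\tau$ is surjective. Then $1+J_x$ is transitive on $X_x'$, so $[X'/G] \to [X/G]$
is bijective on isomorphism classes.
Given $x' = w + \TT_x'$ and $b \in \End(x)$, choose $a \in J_x$ such that $\tau_x(a)$ is the class of $[b,w]$.
Then $b - a \in \End(x')$. Thus $\End(x') \to \End(x)/J_x$ is surjective, and its kernel is nilpotent.
The composition of $f$ with the projection $[X'/G] \to [X/G]$ is the required reduction.

Assume that $\tau = 0$. Then $\Aut(x)$ acts on the affine space $X_x'$ through the reductive group $\Aut(f(x))$,
so it has a fixed point. Realise $X'$ as the preimage of $1$ in an extension of bundles
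\[
0 \lra \NN \lra \widehat{\NN} \lra \O_X \lra 0.
\]
The vectors fixed by the stabilisers form a sub-bundle of $\widehat{\NN}$, which maps onto $\O_X$.
By \ref{2.1.1} it has an invariant rational section with non-zero image in $\O_X$.
Dividing by this image we get an invariant rational section of $X' \to X$.
Thus $X'$ is equivariantly birational to the total space of $\NN$.
Proposition \ref{2.2.1}(iii), followed by \ref{3.1.1}, gives the required reduction.
\end{proof}

\begin{prop}
\label{3.2.2}
Assume that the hypothesis of \ref{1.3.1}(ii) holds.
If $\delta = 1$, then $\W/G$ is rational.
If $\delta > 1$, then $[\W/G]$ has a reduction to $[\Mat_\delta^{q-1}/\GL_\delta]$ for some $q \ge 3$.
\end{prop}

\begin{proof}
Let $f \colon [\W/G] \dra [S/R]$ be given by \ref{3.2.1}.
The algebra $\L_w = \End(w)$ is local, so its semi-simple quotient $\End(f(w))$ is $\C$.
Thus $S = \Aff^t \times S_1$ and $R = \GL(V)$, where either $n = \dim V$ equals $1$, or $S_1$ has type $2$ or $2'$.

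We claim that $n = \delta$. The pull-back of $S \times V$ is a bundle on $\W$ of weight $1$ and rank $n$,
so $\delta$ divides $n$ by \ref{2.1.2}(i).
Conversely, let $U$ be a simple $\L$-module and filter the bundle $\W \times U$ by the subspaces $J_w^k U$.
By \ref{2.2.1}(ii), the successive quotients come from bundles of weight $1$ on $S$.
Their ranks are divisible by $n$, by \ref{2.1.2}(i) applied to $\GL(V)$,
after pulling back from type $2'$ to type $2$ if necessary.
Hence $n$ divides $\dim U$, which proves the claim.

If $\delta = 1$, then $S/R$ is an affine space, and we conclude by \ref{2.2.1}(i). Assume that $\delta > 1$.
A simple $\L$-bimodule has the form $\Hom_\C(U,U')$ with $U$, $U'$ simple modules,
so $\delta^2$ divides $\dim \W$ and $\dim \L$. Therefore
\[
\dim S/R = \dim \W - \dim \L + \dim \L_w \equiv 1 \mod \delta^2.
\]
If $S_1$ has type $2'$, then $\dim S/R = t + \delta^2 - \delta + 1$, so $t \equiv \delta \mod \delta^2$.
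In particular $t \ge \delta$, and ($*$) allows us to exchange $\Aff^\delta \times S_1$ for a factor of type $2$.
We may thus assume that $S_1$ has type $2$. Now $\dim S/R = t + \delta^2 + 1$,
so $t = (q-3)\delta^2$ for some $q \ge 3$.
By \ref{2.1.1}, $S$ is equivariantly birational to $\Mat_\delta^{q-1}$.
\end{proof}

\begin{proof}[Proof of \ref{1.3.1}]
The quotients of the varieties of types $0$, $1$, $2$, $2'$ are a point, $\Aff^n$, $Z_n$, respectively $Z_n'$.
Thus (i) follows from \ref{3.2.1} and \ref{2.2.1}(i).
Part (ii) follows from \ref{3.2.2} and \ref{2.2.1}(i), since $\N(q,1,1) = \P^{q-1}$.
\end{proof}


\section{The moduli space $\M(r,\chi)$}

\subsection{Classification of strata}

The facts in this subsection are elementary, and we prove them for the sake of completeness.
Let $\F$ be a stable sheaf on $\P^2$ of dimension $1$ or $2$.
It has no zero-dimensional subsheaf, so the module $\bigoplus_k \H^0(\F(k))$ is finitely generated
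and has depth at least $2$. Its minimal resolution has length at most $1$, as asserted in subsection 1.2.

\begin{prop}
\label{4.1.1}
The Betti numbers of $\F$ and the numbers $\h^0(\F(k))$, $\h^0(\F \tensor \Om^1(k))$, $k \in \mathbb Z$,
determine each other by linear relations with integer coefficients.
In each moduli space of stable sheaves the strata are locally closed and finite in number.
\end{prop}

\begin{proof}
The number $b_k$ is the dimension of the cokernel of the multiplication map $3\H^0(\F(k-1)) \to \H^0(\F(k))$.
By the Euler sequence, the kernel of this map is $\H^0(\F \tensor \Om^1(k))$. Thus
\[
b_k = \h^0(\F(k)) - 3\h^0(\F(k-1)) + \h^0(\F \tensor \Om^1(k)).
\]
The resolution gives
\[
\sum_k (b_k - a_k) z^k = (1-z)^3 \sum_k \h^0(\F(k)) z^k.
\]
These relations prove the first statement.
The numbers $\h^0(\F(k))$ and $\h^0(\F \tensor \Om^1(k))$ are upper semi-continuous on the moduli space
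and, by boundedness, constant for large $|k|$. This proves the second statement.
\end{proof}

The matrix used in the next proof is taken from 1.10 \cite{beauville}.
For Hilbert functions of line bundles on smooth curves the corresponding criterion is
theorem 1.1 \cite{larson-vemulapalli}.

\begin{prop}
\label{4.1.2}
Let $\A = \O(-d_1) \oplus \cdots \oplus \O(-d_n)$ and $\B = \O(-e_1) \oplus \cdots \oplus \O(-e_n)$,
where $d_1 \le \cdots \le d_n$ and $e_1 \le \cdots \le e_n$.
Then $X(\A,\B)$ is non-empty if and only if $d_i > e_i$ for all $i$ and $d_i > e_{i+1}$ for $i < n$.
In this case it lies in $\M(r,\chi)$, where
\[
r = \sum_{i=1}^n (d_i - e_i), \qquad \chi = \sum_{i=1}^n (d_i - e_i) \frac{3 - d_i - e_i}{2},
\]
and its dimension is at least $2r$.
\end{prop}

\begin{proof}
The values of $r$ and $\chi$ are read off from the resolution.
Let $\f \in \W$ be injective with stable cokernel $\F$. The entry $\f_{ij}$ vanishes unless $d_j > e_i$.
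If $d_i \le e_i$, then the first $i$ columns of $\f$ are concentrated in the first $i-1$ rows,
contradicting injectivity.
If $d_i \le e_{i+1}$, then $\f$ is block triangular. The first block, of size $i$, defines a subsheaf $\F' \subset \F$,
and the second block resolves $\F/\F'$.
We have $d_j + e_j < 2d_i$ for $j \le i$ and $d_j + e_j > 2d_i$ for $j > i$.
By the formulas for $r$ and $\chi$, the slope of $\F'$ exceeds that of $\F/\F'$, contradicting stability.

Conversely, assume that the inequalities hold. For $n = 1$ the stratum contains $\O_C(-e_1)$
for every smooth curve $C$ of degree $r$, and the assertions are clear.
For $n \ge 2$ put products of linear forms in the positions $(i,i)$, $(i+1,i)$ and $(1,n)$, and zeros elsewhere.
The determinant can be any sum of two products of $r$ linear forms, for instance the Fermat polynomial.
The general determinant of this form thus defines a smooth curve.
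The cokernel is a line bundle on that curve, so it is stable.
The closure of the family of curves so obtained contains all unions of $r$ lines,
which gives the bound on the dimension.
\end{proof}

\subsection{The strata as quotients}

Let $X = X(\A,\B)$ be a non-empty stratum of sheaves of any rank. Put $\L = \End(\A) \times \End(\B)$.
The space $\W$ of subsection 1.2 is a $\L$-bimodule under the rules
\[
(a,b) \f = b \circ \f, \qquad \f (a,b) = \f \circ a.
\]
The group of units is $G = \Aut(\A) \times \Aut(\B)$, and conjugation is the usual action on morphisms.
The dimensions of the simple $\L$-modules are the non-zero Betti numbers,
so the integers called $\delta$ at \ref{1.2.1} and at \ref{1.3.1} agree.

\begin{prop}
\label{4.2.1}
The stratum $X$ is irreducible and birational to $\W/G$.
For general $\f \in \W$ the algebra $\L_\f$ is local, of dimension $1 + \dim \Hom(\B,\A)$.
\end{prop}

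\begin{proof}
The set $W \subset \W$ of injective morphisms with stable cokernel is open.
Line bundles on $\P^2$ have no first cohomology, so every $\f \in W$ gives the minimal resolution
of its cokernel $\F$. We obtain a surjective morphism $W \to X$.
By the uniqueness of minimal resolutions its fibres are the $G$-orbits, which proves the first statement.

Since $\Ext^1(\B,\A) = 0$, the natural homomorphism $\L_\f \to \End(\F) = \C$ is surjective.
Its kernel consists of the pairs $(\theta \f, \f \theta)$ with $\theta \in \Hom(\B,\A)$,
and $\theta$ is determined by the pair because $\f$ is injective.
The matrices $\theta \f$ and $\f \theta$ have no non-zero constant entry, so the kernel is nilpotent.
\end{proof}

\begin{proof}[Proof of \ref{1.2.1}]
The dimensions of $\W$, $\Hom(\B,\A)$, $\End(\A)$ and $\End(\B)$ are divisible by $\delta^2$.
By \ref{4.2.1}, the hypothesis of \ref{1.3.1}(ii) is satisfied and
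\[
\dim X = \dim \W - \dim \L + \dim \L_\f = (q-2)\delta^2 + 1.
\]
It follows from \ref{3.2.2}, by comparing dimensions, that $X$ is birational to $\N(q,\delta,\delta)$.

Let $\XX \to X$ be the restriction to $X$ of the stack of stable sheaves.
The class $k\beta$ vanishes on an open subset of $X$ if and only if, over this subset,
$\XX$ carries a line bundle of weight $k$.
Since $\XX$ is reduced, the spaces $\H^0(\F(k))$ and $\H^0(\F \tensor \Om^1(k))$, having constant dimension,
form vector bundles of weight $1$ on the whole of $\XX$.
By \ref{4.1.1} the greatest common divisor of their ranks is $\delta$.
A suitable product of powers of their determinants has weight $\delta$, so $\delta \beta = 0$ on $X$.
Conversely, a line bundle of weight $k$ on a non-empty open substack of $\XX$ pulls back to a bundle
of rank $1$ and weight $k$ on $\W$. By \ref{2.1.2}(i), $\delta$ divides $k$. This proves (ii).

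It remains to compare the Brauer classes. For $\delta = 1$ both vanish, so assume that $\delta > 1$.
The stack $\XX$ is the quotient of a subvariety of a Quot scheme by a general linear group,
and the proof of \ref{4.2.1} shows that $[W/G] \to \XX$ is a reduction.
The reduction of \ref{3.2.2} consists of a bundle on $\W$ of rank $\delta$ and weight $1$,
together with $q-1$ endomorphisms of it.
For both reductions the ideal $J_\f$ is the radical of $\L_\f$.
By \ref{2.2.1}(ii), the bundle and its endomorphisms descend to an open substack of $\XX$.
They define a morphism $\XX \dra [\Mat_\delta^{q-1}/\GL_\delta]$
that is the identity on $\C^*$ and induces our birational map.
Over dense open subsets this is an isomorphism of gerbes, so it preserves the Brauer classes.
\end{proof}

\subsection{Rationality}

\begin{proof}[Proof of \ref{1.2.2}]
By \ref{1.2.1}, a stratum $X$ is rational if $\delta = 1$, and is birational to
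$Z_\delta \times \Aff^t$, $t = \dim X - \delta^2 - 1$, if $\delta > 1$.
The results on $Z_n$ quoted in subsection 1.2 now give (i) and the first statement of (ii).
Choose $t_0$ such that $Z_n \times \Aff^{t_0}$ is rational for every divisor $n$ of $420$.
By \ref{4.1.2} we have $t \ge 2r - 420^2 - 1$, which is at least $t_0$ for large $r$. This proves (ii).

The class of $\F$ in the Grothendieck group of $\P^2$ is divisible by $\delta$, so $\delta$ divides $r$ and $\chi$.
By \ref{4.1.1} and the Riemann--Roch theorem, a set as in (iii) is a finite union of strata.
These are irreducible, so each component of the set contains a dense stratum. Thus (iii) follows from (i).
\end{proof}

The properly semi-stable points of $\M(r,\chi)$ can be treated as well.
Fix the Betti numbers of the distinct stable factors and the number of times each factor occurs.
The resulting subset of $\M(r,\chi)$ is the image, under an injective morphism,
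of a dense open subset of a product of symmetric powers of strata of smaller multiplicity.
Its closure is therefore birational to that product.
A proper stable factor with invariants $(r',\chi')$ satisfies $\gcd(r',\chi') < \gcd(r,\chi)$.
Symmetric powers of rational varieties are rational \cite{mattuck}.
Hence all these closures are rational when $\gcd(r,\chi) \le 6$, and in particular when $r = 6$.

For sheaves of positive rank, $\delta$ divides the rank, the degree and the Euler characteristic.
If the greatest common divisor of these three numbers is at most $5$,
then the above argument shows that all strata, and all components of the loci of stable sheaves
given by conditions $\h^0(\F(k)) \ge m$, are rational.


\end{document}
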